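\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cont}{\mathfrak{c}}

\title{The extent of normal star countable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer two questions raised by Matveev in 2000 by constructing, in ZFC, a normal star countable space with a closed discrete subset of cardinality continuum, the largest size possible. More generally, every normal space of Lindel\"of number at most $2^\kappa$ is a closed subspace of a normal space of weak extent at most $\kappa$ which is dense in a power of the real line. We also show in ZFC that the star countable, star $\sigma$-compact, star Lindel\"of and feebly Lindel\"of properties are pairwise distinct for normal spaces.
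\end{abstract}

\maketitle

\section{Introduction}

Jones \cite{J} proved in 1937 that a closed discrete subset $D$ of a separable normal space satisfies $2^{|D|}\leq\cont$. So $D$ never has cardinality $\cont$, and it is countable if $2^{\aleph_0}<2^{\aleph_1}$. It is natural to ask how much of this survives when separability is replaced by a covering property that it implies.

For a cover $\mathcal U$ of $X$ and $A\subset X$, let $\St(A,\mathcal U)$ be the union of the members of $\mathcal U$ that meet $A$. The set $A$ is a \emph{kernel} of $\mathcal U$ if $\St(A,\mathcal U)=X$. The \emph{weak extent} $we(X)$ is the least infinite cardinal $\kappa$ such that every open cover of $X$ has a kernel of size at most $\kappa$ (see \cite{H}). It is bounded by the density of $X$ and also by the \emph{extent} $e(X)$, the supremum of the sizes of the closed discrete subsets of $X$. A space is \emph{star $\mathcal P$} if every open cover has a kernel with the property $\mathcal P$. Thus $X$ is star countable exactly when $we(X)=\omega$. (These spaces are called star-Lindel\"of in much of the literature. We follow the terminology of \cite{AJW}, and refer to \cite{BM} for a survey of problems in the area.) A space is \emph{in countable discrete web} if every open cover has a countable closed discrete kernel.

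Matveev \cite{M1} showed that Tychonoff star countable spaces can have arbitrarily large extent, while $e(X)\leq 2^{we(X)}$ for every normal space $X$. He left open whether this inequality can be made strict. The countable case of that problem is the first of the following questions. The second is Question 2 of \cite{M2}.

\begin{question}\label{QM}
\mbox{}
\begin{enumerate}
\item Can a normal star countable space contain a closed discrete set of cardinality $\cont$?
\item Is there in ZFC a normal space in countable discrete web whose extent is uncountable?
\end{enumerate}
\end{question}

A consistent example for (2) is given in \cite{M2}. In the other direction, Levy and Matveev \cite{LM} proved that a space as in (1) cannot have cardinality $\cont$. Alas, Junqueira, van Mill, Tkachuk and Wilson \cite{AJMTW} found Tychonoff star countable spaces of arbitrarily large extent with a dense $\sigma$-compact subspace. As far as we know, no normal star countable space of uncountable extent had been constructed in ZFC.

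The weaker star properties raise a similar issue. A space is \emph{feebly Lindel\"of} if all of its locally finite families of non-empty open sets are countable. The following implications hold (see \cite{AJW}):
\begin{multline*}
\text{countable extent}\Rightarrow\text{star countable}\Rightarrow\text{star $\sigma$-compact}\\
\Rightarrow\text{star Lindel\"of}\Rightarrow\text{feebly Lindel\"of}.
\end{multline*}
The next two questions come from the work of Alas et al.\ \cite{AJW, AJMTW}, and are listed as open in \cite[Section 6]{Ai}.

\begin{question}\label{QA}
Let $X$ be a normal space.
\begin{enumerate}
\item If $X$ is feebly Lindel\"of, must it be star Lindel\"of?
\item If $X$ is star Lindel\"of, must it be star countable?
\end{enumerate}
\end{question}

Song \cite{So} gave a counterexample to Question \ref{QA}(1) assuming $2^{\aleph_0}=2^{\aleph_1}$ (see also \cite[Section 5]{CCG}).

In Section 2 we answer both parts of Question \ref{QM} positively with a single ZFC example. It is a special case of an embedding theorem for arbitrary normal spaces.

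In Section 3 we reduce the cardinality of the example for Question \ref{QM}(1) to $2^{\cont}$. By the theorem of Levy and Matveev this is optimal when $2^\cont=\cont^+$.

In Section 4 we show in ZFC that none of the four implications above can be reversed for normal spaces. In particular, both parts of Question \ref{QA} have negative answers.

Our spaces are built inside products of separable metrizable spaces. As in Bing's Example G \cite{Bi}, each partition of the closed discrete set has a coordinate of its own. The remaining points lie in compacta defined by requirements of the form ``the coordinate $\zeta$ may be non-zero only if the earlier coordinates lie in a prescribed closed set''. Spadaro and Szeptycki \cite{SS} use requirements of this form to construct $G_\delta$ covers of compacta. Here the closed sets come from the petals of $\Delta$-systems, and their purpose is to ensure normality. Dense normal subspaces of such products have been studied by Baturov \cite{Ba1, Ba2} in connection with Arhangel'skii's question of whether they must be collectionwise normal. We claim no priority for the bare existence of a normal, or perfectly normal, dense subspace that is not collectionwise normal.

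Three of our proofs use an elementary submodel $M\prec H(\theta)$, where $\theta$ is a sufficiently large regular cardinal (see \cite{D}). Besides elementarity we need only two facts: finite subsets of $M$ belong to $M$, and if $\kappa+1\subset M$ then every element of $M$ of size at most $\kappa$ is a subset of $M$.

Spaces are assumed to be Tychonoff and cardinal functions take infinite values. We write $L(X)$ for the Lindel\"of number of $X$, $C(X,[0,1])$ for the set of continuous maps from $X$ to $[0,1]$, and $D(\kappa)$ for the discrete space of size $\kappa$. Our reference for general topology is \cite{E}.

\section{Answers to Matveev's questions}

We begin with a short proof of the upper bound, which will be used several times.

\begin{theorem}\label{matveev}
{\em (Matveev, \cite{M1})} If $X$ is normal then $e(X)\leq 2^{we(X)}$.
\end{theorem}

\begin{proof}
Let $D\subset X$ be closed and discrete, of infinite cardinality $\mu$. List it without repetitions as $\{d_{\alpha\beta}:\alpha,\beta<\mu,\ \alpha\neq\beta\}$. For $\alpha<\mu$ choose a continuous $f_\alpha:X\to[0,1]$ that equals $1$ at the points $d_{\alpha\beta}$ and $0$ on the rest of $D$. Let $U_{\alpha\beta}$ be an open set with $U_{\alpha\beta}\cap D=\{d_{\alpha\beta}\}$ on which $f_\alpha>1/2$ and $f_\beta<1/2$. These sets, together with $X\setminus D$, cover $X$. A kernel $A$ of this cover meets every $U_{\alpha\beta}$. So the sets $\{a\in A:f_\alpha(a)>1/2\}$, for $\alpha<\mu$, are pairwise distinct, and $\mu\leq 2^{|A|}$.
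\end{proof}

From now on $F$ is one of the spaces $\mathbb R$, $[0,1]$ and $\{0,1\}$, and $\mathcal B$ is a countable base of non-empty open subsets of $F$. We let $\lambda$ be an infinite cardinal with $\lambda^\omega=\lambda$.

A \emph{condition} is a finite partial function $p$ from $\lambda$ to $\mathcal B$. It determines the basic open set
$$[p]=\{x\in F^\lambda: x(\xi)\in p(\xi)\text{ for all }\xi\in\dom(p)\}.$$
A bar will always denote closure in $F^\lambda$. If $p$ and $q$ have disjoint domains, then $\overline{[p\cup q]}=\overline{[p]}\cap\overline{[q]}$. A \emph{disjoint sequence} is a sequence $(t_n:n<\omega)$ of conditions with pairwise disjoint domains. The empty condition is allowed.

The first lemma is a familiar form of the $\Delta$-system lemma.

\begin{lemma}\label{roots}
For every set $P$ of conditions there is a countable set $R$ of conditions such that:
\begin{enumerate}
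\item every member of $P$ extends a member of $R$;
\item for every $r\in R$ there is a disjoint sequence $(t_n:n<\omega)$ such that $\dom(r)\cap\dom(t_n)=\emptyset$ and $r\cup t_n\in P$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a countable $M\prec H(\theta)$ with $P,\mathcal B,\lambda\in M$ and let $R=\{p\restriction M:p\in P\}$. Then $R\subset M$, so $R$ is countable, and (1) holds.

Fix $p\in P$ and let $r=p\restriction M$. We claim that for every finite $E\subset\lambda$ there is $q\in P$ with $r\subset q$ and $\dom(q\setminus r)\cap E=\emptyset$. Otherwise, by elementarity, there is a counterexample $E\in M$. But then $E\subset M$, and $q=p$ works for $E$. We can therefore choose $q_n\in P$ recursively so that $r\subset q_n$ and the conditions $t_n=q_n\setminus r$ have pairwise disjoint domains.
\end{proof}

Call a subset $Y$ of a space $X$ \emph{tame} if, whenever $H$ and $K$ are disjoint closed subsets of $X$, the set $H\cap Y$ is covered by countably many open subsets of $X$ whose closures miss $K$. Lindel\"of subspaces are tame, by regularity. A space that is a countable union of tame subsets is normal, by \cite[Lemma 1.5.15]{E}.

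The following notion supplies tame sets that are far from being Lindel\"of. Let $Y\subset X\subset F^\lambda$. We say that $Y$ is \emph{guarded} in $X$ if:
\begin{enumerate}
\item[(G1)] for any two disjoint closed subsets $A,B$ of $Y$ there is $\xi<\lambda$ such that $y(\xi)=0$ for all $y\in A$ and $y(\xi)=1$ for all $y\in B$;
\item[(G2)] for every disjoint sequence $(t_n:n<\omega)$ there is $\zeta<\lambda$ such that $y(\zeta)=1$ for all $y\in Y$, and every $x\in X\setminus Y$ with $x(\zeta)\neq0$ belongs to $\bigcup_{n<\omega}\overline{[t_n]}$.
\end{enumerate}
Note that $Y$ is then guarded in every subspace of $X$ that contains it.

\begin{lemma}\label{guard}
Let $Y$ be guarded in $X$ and let $A$ be a closed subset of $Y$. Suppose that $K\subset X$, that $K\cap Y$ is closed in $Y$ and that $A\cap\overline K=\emptyset$. Then $A$ is covered by countably many open subsets of $X$ whose closures miss $K$. In particular, $Y$ is tame.
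\end{lemma}

\begin{proof}
By (G1) there is a coordinate $\xi$ that equals $0$ on $A$ and $1$ on $K\cap Y$. Let $P$ be the set of all conditions $p$ with $\overline{[p]}\cap K=\emptyset$, and let $R$ be given by Lemma \ref{roots}. For $r\in R$ fix a disjoint sequence $(t_{r,n}:n<\omega)$ as in Lemma \ref{roots}(2), and let $\zeta_r$ be given by (G2) for this sequence. Put
$$U_r=\{x\in X\cap[r]:x(\xi)<1/2\text{ and }x(\zeta_r)>1/2\}.$$

Each $y\in A$ lies outside $\overline K$, so $y\in[p]$ for some $p\in P$. If $p$ extends $r\in R$, then $y\in U_r$. Hence the sets $U_r$ cover $A$.

Suppose that $x\in K\cap\overline{U_r}$. Since $x(\xi)\leq1/2$, the point $x$ is not in $Y$. Since $x(\zeta_r)\geq1/2$, there is $n$ with $x\in\overline{[t_{r,n}]}$. Thus
$$x\in\overline{[r]}\cap\overline{[t_{r,n}]}=\overline{[r\cup t_{r,n}]},$$
which is impossible because $r\cup t_{r,n}\in P$.
\end{proof}

Next we show that (G2) leaves room for many points. Let $Z\subset\lambda\setminus\omega$. A \emph{coding} on $Z$ assigns to each $\zeta\in Z$ a disjoint sequence $(t^\zeta_n:n<\omega)$ such that $\dom(t^\zeta_n)\subset\zeta$ for all $n$. It is \emph{full} if every disjoint sequence is assigned to some $\zeta\in Z$.

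If $|Z|=\lambda$ then $Z$ has a full coding. Indeed, there are $\lambda^\omega=\lambda$ disjoint sequences, and $\lambda$ has uncountable cofinality, so each of them uses a bounded set of coordinates. By recursion of length $\lambda$ we assign each sequence to a new element of $Z$ above all of its coordinates. The unused elements of $Z$ receive the sequence of empty conditions.

Fix a coding on $Z$. A finite partial function $s$ from $\lambda$ to $F\cap\mathbb Q$ \emph{satisfies} a condition $p$ if $\dom(p)\subset\dom(s)$ and $s(\xi)\in p(\xi)$ for all $\xi\in\dom(p)$. We call $s$ a \emph{seed} if for every $\zeta\in Z\cap\dom(s)$ there is $n$ such that $s$ satisfies $t^\zeta_n$. A set $S$ of seeds is \emph{compatible} if $\bigcup S$ is a function. In this case $x_S\in F^\lambda$ denotes the extension of $\bigcup S$ that is $0$ at all other coordinates.

\begin{lemma}\label{seeds}
For any coding, the following hold.
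\begin{enumerate}
\item Every condition is satisfied by a seed.
\item If $\kappa$ is infinite, every set of at most $2^\kappa$ seeds is the union of at most $\kappa$ compatible sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with any finite partial function $s$ into $F\cap\mathbb Q$ that satisfies the given condition. Say that $\zeta\in Z\cap\dom(s)$ is \emph{bad} for $s$ if $s$ satisfies no $t^\zeta_n$. If there is a bad ordinal, let $\zeta$ be the largest one. As $\dom(s)$ is finite, it is disjoint from $\dom(t^\zeta_n)$ for some $n$. Extend $s$ to $\dom(s)\cup\dom(t^\zeta_n)$ so as to satisfy $t^\zeta_n$. The new coordinates are below $\zeta$, so every bad ordinal for the extension is below $\zeta$. After finitely many repetitions we obtain a seed.

(2) The union $J$ of the domains of the seeds has size at most $2^\kappa$. Give $F\cap\mathbb Q$ the discrete topology. By the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{E}, the product $(F\cap\mathbb Q)^J$ has a dense set of size at most $\kappa$. Each of our seeds is extended by a member of this dense set, and the seeds extended by a given member are compatible.
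\end{proof}

We can now prove the embedding theorem.

\begin{theorem}\label{embed}
Let $Y$ be a non-empty normal space and let $\lambda=\lambda^\omega\geq|C(Y,[0,1])|$. If $F=\{0,1\}$, assume also that any two disjoint closed subsets of $Y$ are separated by a clopen set. Then $F^\lambda$ has a dense normal subspace $X$ with the following properties.
\begin{enumerate}
\item $Y$ is homeomorphic to a closed $G_\delta$ subset of $X$ whose complement is $\sigma$-compact and dense.
\item If $\kappa$ is infinite and $\mathcal V$ is a family of at most $2^\kappa$ non-empty open subsets of $X$, then some $A\subset X$ of size at most $\kappa$ meets every member of $\mathcal V$.
\item If $F=\mathbb R$, $\lambda>\cont$ and $\kappa=\omega$, then the set $A$ in {\rm(2)} can be taken closed and discrete.
\end{enumerate}
\end{theorem}

\begin{proof}
Split $\lambda\setminus\omega$ into two sets $Z$ and $Z'$ of size $\lambda$. Fix a full coding on $Z$, and list the continuous maps from $Y$ to $F\cap[0,1]$ as $\{f_\xi:\xi\in Z'\}$, allowing repetitions. These maps separate disjoint closed subsets of $Y$. So we may identify $Y$ with a subspace of $F^\lambda$ by setting
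$$y(\xi)=f_\xi(y)\quad\text{for }\xi\in Z',\qquad y(\xi)=1\quad\text{for }\xi\in\omega\cup Z.$$

For $m<\omega$ let $W_m$ be the set of all $x\in F^\lambda$ such that:
\begin{enumerate}
\item[(a)] $|x(\xi)|\leq m$ for all $\xi<\lambda$;
\item[(b)] $x(k)=0$ whenever $m\leq k<\omega$;
\item[(c)] for every $\zeta\in Z$, either $x(\zeta)=0$ or $x\in\bigcup_{n\leq m}\overline{[t^\zeta_n]}$.
\end{enumerate}
These requirements define a closed subset of $(F\cap[-m,m])^\lambda$, so $W_m$ is compact. Let
$$W=\bigcup_{m<\omega}W_m\qquad\text{and}\qquad X=Y\cup W.$$
By (b), $Y$ is disjoint from $W$ and $Y=\{x\in X:x(k)=1\text{ for all }k<\omega\}$. Hence $Y$ is a closed $G_\delta$ subset of $X$.

\medskip
\noindent{\bf Claim.} $X$ is normal.

\begin{proof}[Proof of Claim]
The coordinates in $Z'$ witness (G1) for $Y$. Given a disjoint sequence, choose $\zeta\in Z$ to which it is assigned. Then $\zeta$ witnesses (G2), by (c). So $Y$ is guarded in $X$, and it is tame by Lemma \ref{guard}. Each $W_m$ is compact and hence tame. Thus $X$ is a countable union of tame sets.
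\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Define the \emph{rank} of a seed $s$ to be the least $m<\omega$ with the following properties: all values of $s$ lie in $[-m,m]$; $\dom(s)\cap\omega\subset m$; and for each $\zeta\in Z\cap\dom(s)$ there is $n\leq m$ such that $s$ satisfies $t^\zeta_n$. Then
\begin{equation}\tag{$*$}
x_S\in W_m\text{ for every compatible set $S$ of seeds of rank at most }m.
\end{equation}
Indeed, (a) and (b) are clear. If $\zeta\in Z$ and $x_S(\zeta)\neq0$, then $\zeta\in\dom(s)$ for some $s\in S$. Since $x_S$ extends $s$, we have $x_S\in[t^\zeta_n]$ for some $n\leq m$, which gives (c).

If a seed $s$ satisfies $p$, then $x_{\{s\}}\in W\cap[p]$. So $W$ is dense in $F^\lambda$ by Lemma \ref{seeds}(1). This completes the proof of (1).

Let $\mathcal V$ be as in (2). For $V\in\mathcal V$ choose a condition $p_V$ with $X\cap[p_V]\subset V$ and a seed $s_V$ that satisfies $p_V$. Split these seeds according to rank and apply Lemma \ref{seeds}(2) to each part. This gives
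$$\{s_V:V\in\mathcal V\}=\bigcup_{\alpha<\kappa}S_\alpha,$$
where each $S_\alpha$ is a compatible set, possibly empty, of seeds of the same rank. By $(*)$, the set $A=\{x_{S_\alpha}:\alpha<\kappa\}$ is contained in $W$. If $s_V\in S_\alpha$ then $x_{S_\alpha}\in V$, so $A$ is as required.

Under the hypotheses of (3), there is $\eta\in Z'$ that lies in the domain of no $s_V$. For each $k<\omega$, replace $S_k$ by
$$S'_k=\{s\cup\{(\eta,k)\}:s\in S_k\cup\{\emptyset\}\}.$$
Since $\eta\notin Z$, this is again a compatible set of seeds of bounded rank. So $\{x_{S'_k}:k<\omega\}$ is a subset of $W$ that meets every member of $\mathcal V$. It is closed and discrete in $\mathbb R^\lambda$, because $x_{S'_k}(\eta)=k$.
\end{proof}

\begin{corollary}\label{weakextent}
Let $\kappa$ be infinite. Every normal space $Y$ with $L(Y)\leq2^\kappa$ is a closed $G_\delta$ subspace of a normal space $X$ with $we(X)\leq\kappa$. If $\kappa=\omega$, then $X$ can be taken in countable discrete web.
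\end{corollary}

\begin{proof}
We may assume that $Y\neq\emptyset$. Apply Theorem \ref{embed} with $F=\mathbb R$ and a sufficiently large $\lambda>\cont$. Since $X\setminus Y$ is $\sigma$-compact, every open cover of $X$ has a subcover consisting of at most $2^\kappa$ non-empty sets. A set that meets all members of the subcover is a kernel, and parts (2) and (3) of the theorem provide such a set.
\end{proof}

The next corollary answers both parts of Question \ref{QM}.

\begin{corollary}\label{main}
There is a normal space in countable discrete web with a closed discrete subset of cardinality $\cont$. More generally, for every infinite $\kappa$ there is a normal space $X$ with $we(X)\leq\kappa$ and a closed discrete subset of cardinality $2^\kappa$. This space satisfies $e(X)=2^{we(X)}=2^\kappa$.
\end{corollary}

\begin{proof}
Take $Y=D(2^\kappa)$ in Corollary \ref{weakextent}. The last assertion follows from Theorem \ref{matveev}.
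\end{proof}

For paracompact spaces the hypothesis of Corollary \ref{weakextent} is also necessary.

\begin{corollary}
A paracompact space $Y$ embeds as a closed subspace of a normal star countable space if and only if $L(Y)\leq\cont$.
\end{corollary}

\begin{proof}
Paracompact spaces satisfy $L(Y)=e(Y)$. Now apply Theorem \ref{matveev} and Corollary \ref{weakextent}.
\end{proof}

Recall that a Dowker space is a normal space that is not countably paracompact.

\begin{corollary}
There is a Dowker space in countable discrete web which has a closed discrete subset of cardinality $\cont$.
\end{corollary}

\begin{proof}
Balogh \cite{Bal} constructed in ZFC a Dowker space of cardinality $\cont$. Apply Corollary \ref{weakextent} to its topological sum with $D(\cont)$, and recall that countable paracompactness passes to closed subspaces.
\end{proof}

We do not know whether normality can be strengthened in these results.

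\begin{question}
Is there in ZFC a hereditarily normal star countable space of uncountable extent?
\end{question}

\section{Bounds for the size of the examples}

For $Y=D(\cont)$ we can take $\lambda=2^\cont$ in Theorem \ref{embed}, and the resulting space has cardinality $2^{2^\cont}$. By \cite{LM}, a normal star countable space with a closed discrete set of size $\cont$ has more than $\cont$ points. Giving up $\sigma$-compactness brings us closer to this bound.

\begin{theorem}\label{small}
There is a normal star countable space of cardinality $2^\cont$ with a closed discrete subset of cardinality $\cont$.
\end{theorem}

\begin{proof}
Carry out the construction of Theorem \ref{embed} with $F=\{0,1\}$, $Y=D(\cont)$ and $\lambda=2^\cont$. Write $\supp(x)=\{\xi:x(\xi)\neq0\}$ and let
$$W'_m=\{x\in W_m:|\supp(x)|\leq\cont\},\qquad X'=Y\cup\bigcup_{m<\omega}W'_m.$$
Then $|X'|=\lambda^\cont=2^\cont$, and $Y$ is closed, discrete and guarded in $X'$. For normality it is therefore enough to prove the following.

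\medskip
\noindent{\bf Claim.} Each $W'_m$ is tame in $X'$.

\begin{proof}[Proof of Claim]
Let $H$ and $K$ be disjoint closed subsets of $X'$. Put $A_0=H\cap W'_m$ and $A_1=K\setminus Y$. It suffices to show that $\overline{A_0}\cap\overline K=\emptyset$, since a clopen subset of $F^\lambda$ will then separate $A_0$ from $K$.

Suppose that $z\in\overline{A_0}\cap\overline K$. Then $z\in W_m$, so $z(m)=0$ and $z\notin\overline Y$. Hence $z\in\overline{A_1}$. Take $M\prec H(\theta)$ of size $\cont$ such that $\cont+1\subset M$ and $A_0$, $A_1$, $\lambda$, $\mathcal B$ and the coding belong to $M$. Let $z'$ agree with $z$ on $M\cap\lambda$ and vanish elsewhere. If $\zeta\in Z$ and $z'(\zeta)\neq0$, then $\zeta\in M$, so $\dom(t^\zeta_n)\subset M$ for every $n$. Thus $z'$ inherits requirement (c) from $z$. It also inherits (a) and (b), so $z'\in W'_m$.

Let $p$ be a condition with $z'\in[p]$, and let $i<2$. The condition $r=p\restriction M$ belongs to $M$ and $z\in[r]$, so $A_i\cap[r]\neq\emptyset$. By elementarity there is $a\in A_i\cap[r]\cap M$. Since $|\supp(a)|\leq\cont$, we have $\supp(a)\subset M$. So $a$ and $z'$ agree outside $M$, and $a\in[p]$. This shows that $z'\in\overline{A_0}\cap\overline{A_1}$. As $z'\in X'$, we get $z'\in H\cap K$, a contradiction.
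\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Let $\mathcal U$ be an open cover of $X'$. For each $y\in Y$ choose $U_y\in\mathcal U$ containing $y$ and a condition $p_y$ with $X'\cap[p_y]\subset U_y$. The proof of Theorem \ref{embed}(2) gives countably many points $x_S\in W$ such that every $[p_y]$ contains one of them. Each $S$ has size at most $\cont$, so these points lie in $X'$, and their star contains $Y$.

The closure of a countable subset of $W'_m$ is compact and contained in $W'_m$. So $W'_m$ is countably compact, and hence star countable. It follows that $W'_m\subset\St(B_m,\mathcal U)$ for some countable $B_m\subset W'_m$. The points $x_S$ and the sets $B_m$ together form a countable kernel of $\mathcal U$.
\end{proof}

\begin{question}
Can $2^\cont$ be replaced by $\cont^+$ in Theorem \ref{small}?
\end{question}

For discrete $Y$, the exponent in Theorem \ref{embed} is the best possible. The necessity below is the usual counting argument of Jones.

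\begin{theorem}
Let $\kappa$ and $\lambda=\lambda^\omega$ be infinite cardinals. Then $F^\lambda$ has a dense normal subspace with a closed discrete subset of size $\kappa$ if and only if $2^\kappa\leq\lambda$.
\end{theorem}

\begin{proof}
If $2^\kappa\leq\lambda$, apply Theorem \ref{embed} to $D(\kappa)$.

Conversely, a dense subspace $X$ of $F^\lambda$ is ccc and has weight at most $\lambda$. Each regular open subset of $X$ is the interior of the closure of a countable union of basic open sets, so there are at most $\lambda^\omega=\lambda$ of them. If $X$ is normal and $D\subset X$ is closed and discrete, then every subset of $D$ is the trace on $D$ of a regular open set. Hence $2^{|D|}\leq\lambda$.
\end{proof}

\section{Applications to star covering properties}

Corollary \ref{main} shows that the first implication displayed in the introduction cannot be reversed for normal spaces. The three examples below deal with the remaining ones. Each of the first two answers Question \ref{QA}(2), and the third answers Question \ref{QA}(1). We use the fact that a dense set is a kernel of every open cover.

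\begin{example}\label{sigma}
There is a normal star $\sigma$-compact space that is not star countable.
\end{example}

\begin{proof}
Apply Theorem \ref{embed} with $F=\{0,1\}$, $Y=D(\cont^+)$ and $\lambda=2^{\cont^+}$. The resulting space has a dense $\sigma$-compact subspace. It is not star countable, by Theorem \ref{matveev}.
\end{proof}

For the next example we thin out the $\sigma$-compact part and give it the $G_\delta$ topology.

\begin{example}
There is a normal star Lindel\"of space that is not star $\sigma$-compact.
\end{example}

\begin{proof}
Let $Y\cup W$ be the space of Example \ref{sigma}. Put
$$T=\{x_{\{s\}}:s\text{ is a seed}\}\subset W\qquad\text{and}\qquad X=Y\cup T.$$
By Lemma \ref{seeds}(1), $T$ is dense in $F^\lambda$. For $x\in T$ and a countable $J$ with $\omega\subset J\subset\lambda$, let
$$N(x,J)=\{v\in X:v\restriction J=x\restriction J\}.$$
This set is closed in $X$. It is contained in $T$, because $x\restriction\omega$ is eventually $0$.

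Let $\tau$ be the topology generated by the open subsets of $X$ and the sets $N(x,J)$. The points of $Y$ keep their neighbourhood filters, and the sets $N(x,J)$ form a $\tau$-clopen base at $x\in T$. So $\tau$ is Hausdorff and zero-dimensional, $Y$ is closed and discrete, and $T$ is dense. The topology that $\tau$ induces on $T$ is the $G_\delta$ topology.

\medskip
\noindent{\bf Claim.} $T$ is Lindel\"of with respect to $\tau$.

\begin{proof}[Proof of Claim]
Let $\mathcal U$ be a cover of $T$ by sets of the form $N(x,J)$. Take a countable $M\prec H(\theta)$ containing $\mathcal U$, $X$, $T$, $\lambda$ and the coding. We show that $\mathcal U\cap M$ covers $T$.

Let $s$ be a seed. Since $\dom(t^\zeta_n)\subset M$ for all $\zeta\in Z\cap M$ and $n<\omega$, the restriction $s'=s\restriction M$ is also a seed. It belongs to $M$, so $x'=x_{\{s'\}}\in T\cap M$. By elementarity there is a countable $J\in M$ with $N(x',J)\in\mathcal U\cap M$. Now $J\subset M$, and $x_{\{s\}}$ agrees with $x'$ on $M\cap\lambda$. Hence $x_{\{s\}}\in N(x',J)$.
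\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Thus $(X,\tau)$ is star Lindel\"of and $T$ is tame in it. To see that $Y$ is tame as well, let $H$ and $K$ be disjoint $\tau$-closed sets. As the neighbourhood filters of the points of $Y$ are unchanged, $H\cap Y$ is disjoint from $\overline K$. In the original topology $Y$ is guarded in $X$, so Lemma \ref{guard} covers $H\cap Y$ by countably many open sets whose closures miss $K$. These sets are $\tau$-open and their $\tau$-closures also miss $K$. So $(X,\tau)$ is normal.

Finally, let $C$ be $\tau$-compact. Then $C\cap Y$ is finite. Each $T\cap W_m$ is closed in $X$, and its countable subsets are closed and discrete in the $G_\delta$ topology. So $C\cap W_m$ is finite too. Hence all $\sigma$-compact subsets of $(X,\tau)$ are countable. If $(X,\tau)$ were star $\sigma$-compact it would be star countable, contrary to Theorem \ref{matveev}.
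\end{proof}

In the last example the Lindel\"of part is omitted, and countably many guarded sets make up the whole space.

\begin{example}
There is a perfectly normal ccc, and hence feebly Lindel\"of, space that is not star Lindel\"of.
\end{example}

\begin{proof}
Let $F=\{0,1\}$, $\kappa=\cont^+$ and $\lambda=2^\kappa$. Partition $\lambda\setminus\omega$ into sets $Z_m$ and $Z'_m$, for $m<\omega$, each of size $\lambda$. Choose a full coding on each $Z_m$. Together these form a coding on $Z=\bigcup_m Z_m$, and seeds are taken with respect to it. For each $m$, list the subsets of $\kappa$ as $\{A_\xi:\xi\in Z'_m\}$. Let $\{z_m:m<\omega\}$ be a dense subset of $\{0,1\}^\omega$, listed without repetitions.

Let $S_m$ be the set of seeds $s$ such that
$$s\restriction\omega\subset z_m\qquad\text{and}\qquad\dom(s)\cap(Z_m\cup Z'_m)=\emptyset.$$
By Lemma \ref{seeds}(2) we can write $S_m=\bigcup_{\alpha<\kappa}S_{m,\alpha}$, where each $S_{m,\alpha}$ is compatible. Define $y_{m,\alpha}\in F^\lambda$ by
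$$y_{m,\alpha}(\xi)=\begin{cases}
z_m(\xi)&\text{if }\xi<\omega,\\
1&\text{if }\xi\in Z_m,\\
1&\text{if }\xi\in Z'_m\text{ and }\alpha\in A_\xi,\\
0&\text{if }\xi\in Z'_m\text{ and }\alpha\notin A_\xi,\\
x_{S_{m,\alpha}}(\xi)&\text{otherwise.}
\end{cases}$$
Observe that $y_{m,\alpha}$ extends every member of $S_{m,\alpha}$. Let $Y_m=\{y_{m,\alpha}:\alpha<\kappa\}$ and $X=\bigcup_{m<\omega}Y_m$.

The set $Y_m=\{x\in X:x\restriction\omega=z_m\}$ is closed in $X$. The coordinates in $Z'_m$ show that it is discrete, has size $\kappa$ and satisfies (G1). To check (G2), take a disjoint sequence and choose $\zeta\in Z_m$ to which it is assigned. This coordinate equals $1$ on $Y_m$. If $k\neq m$ and $y_{k,\alpha}(\zeta)\neq0$, then $\zeta\in\dom(s)$ for some $s\in S_{k,\alpha}$. The seed $s$ satisfies some $t^\zeta_n$, so $y_{k,\alpha}\in[t^\zeta_n]$.

Thus every $Y_m$ is guarded, and $X$ is normal by Lemma \ref{guard}. Since $X$ is a countable union of closed discrete sets, all of its subsets are $F_\sigma$. So $X$ is perfectly normal.

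Given a seed $s$, infinitely many $z_m$ extend $s\restriction\omega$, while $\dom(s)$ meets $Z_m\cup Z'_m$ for only finitely many $m$. So $s$ belongs to some $S_m$ and is extended by a point of $X$. By Lemma \ref{seeds}(1), $X$ is dense in $F^\lambda$, and therefore it is ccc.

A Lindel\"of subspace of $X$ meets each $Y_m$ in a countable set, and so it is countable. If $X$ were star Lindel\"of it would be star countable. This contradicts Theorem \ref{matveev}, because $|Y_0|=\cont^+$.
\end{proof}

\end{document}
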